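# A bias threshold for non-Gaussian conductance noise in networks of coupled fluctuators

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a non-perturbative theory of the second spectrum of a resistor network whose two-level fluctuators respond to the local voltage. The fluctuators all modulate one another, the geometry is arbitrary, and the switching rates may span many decades. Below an explicit threshold in a dimensionless local bias $x$, we prove that no slow collective mode exists. The normalized fluctuations of the instantaneous noise power are then at most of order $(\epsilon+x)^2/N$, where $\epsilon$ is the conductance contrast and $N$ the effective number of fluctuators. The threshold depends on the bandwidth only logarithmically. It tends to $x=1$ when individual fluctuators are weak, and this value is sharp. At stronger coupling, fluctuators with no direct interaction can reproduce the noise of any Ising spin glass. For weak contrast we obtain the full bias dependence, which can rise and fall in a fixed network and changes when the polarity is reversed.

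## I. Introduction

Conductance noise with a $1/f$ spectrum is commonly attributed to two-level fluctuators with widely spread rates [1]. If their signals are independent and additive, departures from Gaussian statistics decrease as the inverse of their number. These departures are measured by the second spectrum, which is the spectrum of fluctuations of the noise power. A colored second spectrum that persists in large samples is often taken as evidence of glassy interactions [2].

The measuring current complicates this inference. Seidler *et al.* [3] showed that a switching event changes the weights with which the other fluctuators enter the conductance, an effect called dynamical current redistribution (DCR). Orlyanchik, Kozub and Ovadyahu [4] observed in indium oxide that non-Gaussianity first grows and then falls with the bias $V$. They proposed that the redistributed voltages also change the switching rates, and estimated a contribution $V/N^2(V)$, with $N(V)$ taken from experiment. Their estimate is perturbative and includes only the action of slow fluctuators on fast ones. It leaves open whether the mutual coupling can become collective, as in a glass.

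Related work does not settle this. Biased networks have been simulated near breakdown [5], and second spectra have been computed for independent traps [6]. Central limit theorems are known for networks of independent resistances [7]. For interacting spins, the classical Dobrushin-type criterion [8] requires absolutely summable couplings, which current redistribution in a film does not provide. The spectral criteria of Ref. [9] avoid that requirement but assume detailed balance, which the bias generally breaks. A useful criterion must also tolerate the very broad range of rates behind a $1/f$ spectrum.

In this paper we treat the mechanism of Ref. [4] with all mutual couplings included. We prove a bound on its effect that holds in every network below a threshold bias. We then show that the threshold is sharp in the limit of weak fluctuators, and that beyond it the mechanism can imitate a spin glass. The work is theoretical, and its assumptions are compared with the experiments in Sec. III C.

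## II. Model and definitions

Consider a finite connected network of Ohmic resistors between two electrodes at voltage $V$. Some resistors carry a fluctuator $\sigma_i=\pm1$ and have conductance

$$g_i=g_i^0+d_i\sigma_i\ge g>0,\qquad |d_i|\le\epsilon g,\qquad \epsilon\le1 .$$

The other conductances are arbitrary. A link with several additive fluctuators is represented by parallel resistors. Let $G(\sigma)$ be the sample conductance and $v_i(\sigma)$ the voltage on resistor $i$. Let $v_*$ be the largest $|v_i|$ over all fluctuators and configurations.

We write $\sigma^i$ for $\sigma$ with fluctuator $i$ flipped, and define

$$\nabla_if=f(\sigma^i)-f(\sigma),\qquad \partial_if=-\tfrac12\sigma_i\nabla_if .$$

The function $\partial_if$ does not depend on $\sigma_i$.

Fluctuator $i$ jumps into the state $\pm1$ at a rate $r_i^\pm(v_i)$. There is no other interaction. Its flip rate is $c_i(\sigma)=r_i^{-\sigma_i}(v_i(\sigma))$, and its relaxation rate is $k_i=c_i(\sigma)+c_i(\sigma^i)$. We assume that there are rates $\gamma_i>0$ and constants $\rho\ge1$ and $v_0>0$ such that

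$$k_i\ge\gamma_i,\qquad \frac{\gamma_i}{\rho}\le2c_i\le\rho\gamma_i, \tag{1}$$

$$2\left|\frac{dr_i^\pm}{dv}\right|\le\frac{\gamma_i}{v_0},\qquad 2\left|\frac{d^2r_i^\pm}{dv^2}\right|\le\frac{\gamma_i}{v_0^2}. \tag{2}$$

Equation (2) is needed only on the interval spanned by the possible values of $v_i$. For a thermally active dipole coupled strongly to its resistor, $v_0$ is of order $k_BT/e$. The dimensionless bias and the logarithmic bandwidth are

$$x=\epsilon v_*/v_0,\qquad K=1+\ln\left(1+2\gamma_{\max}/\gamma_{\min}\right). \tag{3}$$

The dynamics has generator $L=\sum_ic_i\nabla_i$ and a unique stationary state, with averages $\langle\cdot\rangle$. We write $\|f\|^2=\langle|f|^2\rangle$ and $\|\partial f\|^2=\sum_j\|\partial_jf\|^2$. The two-sided noise spectrum of $f$ is $S_f(\omega)$.

The instantaneous noise power is

$$Q=\sum_iQ_i,\qquad Q_i=(\partial_iG)^2\,q_i(\sigma_i,v_i),\qquad q_i\ge0. \tag{4}$$

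Two choices of $q_i$ are of interest. The first is

$$q_i(v;\omega_1)=\frac{8r_i^+r_i^-}{\Gamma_i(\Gamma_i^2+\omega_1^2)},\qquad \Gamma_i=r_i^++r_i^- . \tag{5}$$

Then $Q$ is the sum of the instantaneous Lorentzians at frequency $\omega_1$. Its modulation is the effect estimated in Ref. [4].

The second choice is $q_i=4c_i$. Then $Q$ is exactly the rate at which squared conductance jumps accumulate, and it describes a band above all the switching rates. The recorded power in that band is $Q$ plus a martingale increment, so its spectrum is at most $2S_Q$ plus a white background.

We define the second spectrum and its integrated weight by

$$S_2(\omega_2)=\frac{S_Q(\omega_2)}{\langle Q\rangle^2},\qquad \mathrm{Int}(S_2)=\frac{\mathrm{Var}\,Q}{\langle Q\rangle^2}. \tag{6}$$

Let $q_i^*$ be the maximum of $|q_i|$, $v_0|q_i'|$ and $v_0^2|q_i''|$ on the interval used in Eq. (2). Put

$$A_i=q_i^*d_i^2v_*^4/V^4,\qquad N=\langle Q\rangle^2\Big/\sum_iA_i^2 . \tag{7}$$

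When a finite fraction of the fluctuators in the band contribute comparably to the largest $A_i$, $N$ is of the order of their number. Below, $C$ denotes an absolute constant.

## III. Results and discussion

### A. Preliminary estimates

Let $B$ be the edge-node incidence matrix restricted to the interior nodes, and let $\hat g$ be the diagonal matrix of all conductances. The transfer resistance matrix is $Z=B(B^T\hat gB)^{-1}B^T$. It is standard [10], and follows by squaring, that $\hat g^{1/2}Z\hat g^{1/2}$ is an orthogonal projection.

Hence the symmetric matrix $Y=gZ$, restricted to the fluctuating resistors, satisfies $0\le Y\le1$. Since $Y^2\le Y$, we have the sum rule

$$\sum_iY_{ij}^2\le Y_{jj}\le\zeta,\qquad \zeta\equiv\max_{j,\sigma}Y_{jj}\le1. \tag{8}$$

The number $\zeta$ measures the strength of a single fluctuator. It is at most $1/n$ if every noisy link carries $n$ of them. By Eq. (8), a matrix with $|X_{ij}|\le Y_{ij}^2$ has absolute row and column sums at most $\zeta$. Its operator norm is therefore at most $\zeta$.

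Flipping $j$ changes its conductance by $\Delta g_j=-2\sigma_jd_j$. Subtracting Kirchhoff's equations for the two states gives $\nabla_jv_i=-\Delta g_jv_j'Z_{ij}$, where $v_j'=v_j(\sigma^j)$. Together with Tellegen's theorem and the rank-one inversion formula, this yields the exact relations

$$\partial_jv_i=-d_jv_j'Z_{ij},\qquad \partial_jG=\frac{d_jv_jv_j'}{V^2},\qquad \nabla_jZ_{ii}=-\Delta g_j\tau_jZ_{ij}^2. \tag{9}$$

Here $v_j'=\tau_jv_j$, and

$$\tau_j=(1+\Delta g_jZ_{jj})^{-1}=1-\Delta g_jZ_{jj}(\sigma^j)\in(0,3].$$

The coupling between fluctuators is described by

$$M_{ij}=-2\sigma_i\,\partial_jc_i/\gamma_i\quad(i\ne j),\qquad M_{ii}=0 .$$

This matrix depends on $\sigma$ and is in general not symmetric. The mean value theorem gives $|M_{ij}|\le x|Y_{ij}|$. Taylor's theorem gives, for $i\ne j$,

$$M_{ij}=\alpha_iY_{ij}\beta_j+X_{ij},\qquad |\alpha_i|\le\frac1{v_0},\quad|\beta_j|\le\epsilon v_*,\quad|X_{ij}|\le x^2Y_{ij}^2 .$$

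The first matrix has norm at most $x$, and deleting its diagonal adds at most $x\zeta$. Thus, in every configuration,

$$\|M\|_{\rm op}\le\lambda\equiv x+\zeta x(1+x),\qquad \Big(\sum_iM_{ij}^2\Big)^{1/2}\le\theta\equiv x\sqrt\zeta . \tag{10}$$

Neither bound involves the size or shape of the network. By contrast, $Y_{ij}$ decays as the inverse square of distance in a uniform film, so $\sum_i|Y_{ij}|$ diverges with size. The signs of the couplings must therefore be retained.

The same argument applies to the noise power. Assume $x\le1$ and put $\xi=\epsilon+x$. By Eq. (9),

$$Q_i=d_i^2V^{-4}\tau_i^2\,\psi_i(v_i),\qquad \psi_i=v^4q_i .$$

For $p=0,1,2$, the $p$th derivative of $\psi_i$ is bounded by $q_i^*v_*^4(4/v_*+1/v_0)^p$. For $j\ne i$, the last relation in Eq. (9) gives $|\nabla_j\tau_i^2|\le C\epsilon^2Y_{ij}^2$. Therefore

$$\partial_jQ_i=A_i\left(\tilde\alpha_iY_{ij}\beta_j+\tilde X_{ij}\right),\qquad |\tilde\alpha_i|\,\epsilon v_*\le C\xi,\quad|\tilde X_{ij}|\le C\xi^2Y_{ij}^2 .$$

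The matrix in parentheses, with its diagonal deleted, has norm at most $C\xi$. For the choice (5), the diagonal terms obey $|\partial_jQ_j|\le xA_j$. Summing over $i$ gives

$$\|\partial Q\|^2\le C\xi^2\langle Q\rangle^2/N . \tag{11}$$

If $q_i$ depends explicitly on $\sigma_i$, then $|\partial_jQ_j|\le A_j$, and Eq. (11) holds with $\xi$ replaced by 1.

### B. Dependence on the applied bias

Equation (11) limits the effect of one switching event on the noise power. Many events could still act together. The following result, proved in the Appendix, excludes this below a threshold.

**Result 1.** *Suppose that*

$$\lambda<1,\qquad(1-\lambda)^2>4x\sqrt{3\rho K\zeta}, \tag{12}$$

*and define*

$$\kappa=\tfrac12\left[1-\lambda+\left((1-\lambda)^2-4x\sqrt{3\rho K\zeta}\right)^{1/2}\right].$$

*Then the following hold for every network and every real function $f(\sigma)$.*

*(a) Every nonzero eigenvalue of $-L$ has real part at least $\kappa\gamma_{\min}$.*

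*(b) At every frequency,*

$$S_f(\omega)\le\frac{2\rho\,\|\partial f\|^2}{\kappa^2\gamma_{\min}},\qquad\text{and}\qquad \mathrm{Var}f\le\frac{\rho\gamma_{\max}}{\kappa^2\gamma_{\min}}\|\partial f\|^2 .$$

*(c) For every averaging time $1/z$, the average $\bar f=z\int_0^\infty e^{-zt}f(\sigma_t)\,dt$ satisfies*

$$\langle\mathrm{Var}(\bar f\mid\sigma_0)\rangle\le\frac{\rho}{4\kappa^2}\|\partial f\|^2 .$$

*(d) If $x\le1/(20\rho\sqrt K)$, then Eq. (12) holds for any $\zeta$, and $\mathrm{Var}f\le3\rho\|\partial f\|^2$.*

Taking $f=Q$ and using Eq. (11), we obtain

$$S_2(\omega_2)\le\frac{C\rho}{\kappa^2\gamma_{\min}}\,\frac{(\epsilon+x)^2}{N}. \tag{13}$$

Under the condition in (d), we also have

$$\mathrm{Int}(S_2)\le C\rho\,\frac{(\epsilon+x)^2}{N}. \tag{14}$$

The term $\epsilon$ comes from DCR and the term $x$ from the modulation of the rates. Below the threshold, the two together cannot sustain a size-independent second spectrum or create a relaxation time much longer than the bare ones. Part (c) shows that the random variation of the noise power generated on any one time scale is of order $1/N$, with no factor of bandwidth.

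As $\zeta\to0$ at fixed $\rho$ and $K$, Eq. (12) becomes $x<1$ and $\kappa\to1-x$. This value cannot be improved.

**Result 2.** *For every $x_0>1$ there is a sequence of networks with $x<x_0$, bounded $\rho$ and $K$, $\zeta\to0$ and $N\to\infty$, in which $\mathrm{Int}(S_2)$ tends to a positive constant. In these networks $S_2(0)$ and the longest relaxation time grow exponentially with $N$.*

At stronger coupling much more than bistability is possible.

**Result 3.** *Let $J$ be any nonzero symmetric matrix with zero diagonal, and let $\nu_i>0$. Consider the kinetic Ising model with flip rates*

$$\nu_i\exp\Big(-\sigma_i\sum_jJ_{ij}\sigma_j\Big).$$

*There is a family of biased networks, with fluctuators that feel only their own local voltage, whose shifted and rescaled conductance converges to the magnetization of this model. The convergence includes all stationary multi-time correlation functions.*

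Both constructions are given in the Appendix. Result 3 includes spin glasses at any positive temperature. Without information about the network, therefore, no statistic of the conductance at a single bias can certify a direct glassy interaction.

Finally, the bias dependence can be found explicitly at weak contrast. Multiply all $d_i$ by a factor $\eta\to0$, keeping the network, the rate functions and $V$ fixed. Use Eq. (5), and define

$$p_i=Q_i/Q,\qquad \Lambda_i=v_i\,q_i'/q_i ,$$

both evaluated at zeroth order. Equation (9) gives

$$Q_i\propto1-\sum_j\sigma_j\frac{d_jv_jZ_{ij}}{v_i}\left(4-4\delta_{ij}+\Lambda_i\right)+O(\eta^2).$$

The 4 is absent for $j=i$ because $\partial_iG$ does not depend on $\sigma_i$. In the same limit the $\sigma_j$ become independent telegraph signals, whose spectra are given by Eq. (5). Hence

$$S_2(\omega_2)=\sum_j\Big[d_jv_j\sum_iZ_{ij}\frac{p_i}{v_i}\left(4-4\delta_{ij}+\Lambda_i\right)\Big]^2q_j(v_j;\omega_2)+O(\eta^3). \tag{15}$$

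This holds at any bias and in any geometry. The 4 represents DCR and $\Lambda_i$ represents the mechanism of Ref. [4]. The two add as amplitudes. For smooth rates $\Lambda_i=O(V)$, so the rate modulation alone contributes at order $V^2$. Any term linear in $V$ changes sign with the polarity.

As an example, take $n$ parallel branches. Each contains two equal resistors in series, one with a fast fluctuator and one with a slow fluctuator. Let

$$r^\pm=\tfrac12\Gamma\,[1\pm\tanh(w-h)],\qquad w=v/v_0 ,$$

with $\Gamma$ equal to $\Gamma_f$ or $\Gamma_s$. For $\omega_1\sim\Gamma_f\gg\Gamma_s,\omega_2$, Eq. (15) reduces to

$$S_2=\frac{\epsilon^2}{n}\,\frac{[2-w\tanh(w-h)]^2}{\cosh^2(w-h)}\,\frac{2\Gamma_s}{\Gamma_s^2+\omega_2^2}. \tag{16}$$

Since $\epsilon|w|\simeq x$, this exhibits the dependence on $\epsilon$, $x$ and $N$ found in Eq. (13). For $h>0$ it rises with $w$, with initial logarithmic slope $3\tanh h$. It then peaks and decays exponentially as the fluctuators become polarized. For the opposite polarity it initially falls. A logarithmically uniform spread of $\Gamma_s$ among the branches makes the frequency dependence $1/\omega_2$.

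### C. Scope of the theory and comparison with experiments

In Ref. [4] the second spectrum is normalized by $G^4$, and the first spectrum scales as $1/N$. In that normalization Eq. (13) scales as $N^{-3}$, one power smaller than the $N^{-2}$ estimated there. The $1/R$ coupling used in that estimate describes the potential at distance $R$. It cannot describe the voltage across a resistor in a large film, because it would violate Eq. (8).

The measured peaks occur at 0.5–0.6 mV per critical resistor, while $k_BT/e=0.35$ mV [4]. For $\epsilon\sim1$ this corresponds to $x$ of order one, the scale at which collective behavior becomes possible. Equation (16) shows that a peak can also occur with no change in the current-carrying network. Reversing the polarity would help to separate the two explanations. A peak due to a few particular fluctuators should move or disappear, whereas the ensemble law $V/N^2(V)$ does not distinguish polarities.

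This comparison is only qualitative, for the following reasons.

- For $\zeta\sim1$ the constants in Eq. (12) are conservative, and the reported biases lie outside the range that it guarantees. Hopping resistors are also non-Ohmic at those biases.
- The voltage $v_*$ is a worst case. It never exceeds $V$, but in a lattice it can exceed the typical local voltage by a size-dependent factor.
- Equation (1) excludes fluctuators whose rate vanishes at some voltage. The linear law of Ref. [4] comes from averaging over such fluctuators, and we do not rule it out for them.
- For a band inside the range of switching rates, Eq. (5) omits feedback at the band frequency, as does Ref. [4]. We do not prove that the exact power in such a band obeys Eq. (13), or that $G$ is Gaussian in every geometry.

In summary, fluctuators coupled through the bias cannot act collectively below the threshold (12), whatever the geometry. For weak fluctuators the threshold is exactly $x=1$. Above it the second spectrum can be independent of size, and at stronger coupling the noise can match that of a spin glass. Within this model, a size-independent second spectrum points to additional interactions if it persists at a local bias below the threshold.

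## IV. Appendix

### 1. Proof of Result 1

We differentiate the evolution equation, as in the Bakry–Émery method [11]. The difficulty is that flipping a slow fluctuator changes the rates of much faster ones. We control that change by a time-integrated perturbation bound of Miyadera's type [12], whose constant is determined self-consistently.

Let $f_t=e^{tL}f$, and define

$$(Df)_j=\gamma_j\partial_jf,\qquad E(f)=\sum_j\gamma_j\|\partial_jf\|^2 .$$

Norms of vectors include the sum over components, and functions may be complex. Stationarity gives

$$-2\,\mathrm{Re}\langle\bar fLf\rangle=4\sum_j\langle c_j|\partial_jf|^2\rangle . \tag{A1}$$

Integrating along $f_t$ and using Eq. (1), we find

$$\frac2\rho\int_0^\infty E(f_t)\,dt\le\mathrm{Var}f\le2\rho\int_0^\infty E(f_t)\,dt . \tag{A2}$$

Let $R$ be the smallest constant such that, for all $f$,

$$\int_0^\infty\|Df_t\|\,dt\le R\,(\mathrm{Var}f)^{1/2}. \tag{A3}$$

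It is finite because the chain is finite and irreducible. Put $y=2\theta R$. Assume for now that $y<1-\lambda$, and write

$$a=1/(1-y),\qquad \kappa_y=1-\lambda-y .$$

**Step 1: the gradient equation.** The product rule $\nabla_j(bu)=b(\sigma^j)\nabla_ju+u\nabla_jb$ gives

$$\partial_jLf=(L_j-k_j)\,\partial_jf+(M^TDf)_j, \tag{A4}$$

where

$$L_j=L+W_j,\qquad W_j=-2\sigma_j\sum_iM_{ij}\gamma_i\partial_i .$$

The operator $L_j$ is itself a Markov generator, with rates $c_i(\sigma^j)$ for $i\ne j$ and rate $c_j(\sigma)$ for $j$. By Eq. (10), $\|W_jf\|\le2\theta\|Df\|$.

In Duhamel's formula

$$e^{tL_j}f=f_t+\int_0^te^{(t-s)L_j}W_jf_s\,ds ,$$

we use $\|f_t\|\le\|f\|$ and Eq. (A3). This gives

$$\sup_{s\le t}\|e^{sL_j}\|\le1+y\sup_{s\le t}\|e^{sL_j}\| ,$$

so $\|e^{tL_j}\|\le a$. Since $k_j\ge\gamma_j$, the Feynman–Kac formula then gives

$$\|e^{t(L_j-k_j)}\|\le a\,e^{-\gamma_jt}. \tag{A5}$$

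**Step 2: an integrated gradient bound.** Set $F(t)=M^TDf_t$, so that $\|F(t)\|\le\lambda\|Df_t\|$. Equations (A4) and (A5) imply

$$\|\partial_jf_t\|\le ae^{-\gamma_jt}\|\partial_jf\|+a\int_0^te^{-\gamma_j(t-s)}\|F_j(s)\|\,ds . \tag{A6}$$

Multiply by $\gamma_j$ and take the $L^2$ norm in time. The kernel $\gamma_je^{-\gamma_jt}$ has unit integral for every $j$, so Young's inequality applies with the same constant to fast and slow fluctuators.

Now take the Euclidean norm in $j$. With $I_0=\int_0^\infty\|Df_t\|^2dt$, we obtain $\sqrt{I_0}\le a\sqrt{E(f)/2}+a\lambda\sqrt{I_0}$. Since $1/a-\lambda=\kappa_y$, and the argument can be started at any time $s$,

$$\int_s^\infty\|Df_t\|^2dt\le\frac{E(f_s)}{2\kappa_y^2}. \tag{A7}$$

**Step 3: a bound on $R$.** Normalize $\mathrm{Var}f=1$, and let $I_p=\int_0^\infty t^p\|Df_t\|^2dt$. We have $\gamma_{\min}E(f)\le\|Df\|^2\le\gamma_{\max}E(f)$. Equation (A2), and Eq. (A7) integrated against $ds$ and $2s\,ds$, give

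$$I_0\le\frac{\rho\gamma_{\max}}2,\qquad I_1\le\frac\rho{4\kappa_y^2},\qquad I_2\le\frac{I_1}{\kappa_y^2\gamma_{\min}} .$$

Introduce the weight

$$\chi(t)=t_1+t+\frac{t^2}{t_2},\qquad t_1=\frac1{2\kappa_y^2\gamma_{\max}},\quad t_2=\frac1{\kappa_y^2\gamma_{\min}} .$$

Then $\int_0^\infty\chi\|Df_t\|^2dt\le3\rho/(4\kappa_y^2)$. Splitting the integral at $t_2$ gives

$$\int_0^\infty\frac{dt}{\chi}\le\ln(1+t_2/t_1)+1=K .$$

The Cauchy–Schwarz inequality now yields

$$R\le\frac{\sqrt{3\rho K}}{2\kappa_y},\qquad\text{hence}\qquad y(1-\lambda-y)\le\theta\sqrt{3\rho K}. \tag{A8}$$

**Step 4: removal of the assumption on $y$.** Replace $c_i$ by $(1-s)\gamma_i/2+sc_i$, with $0\le s\le1$. Equation (1) remains valid, and $M$ becomes $sM$. Steps 1–3 thus apply with $y(s)=2s\theta R(s)$.

The chains in this compact family are finite and irreducible. Their stationary states are continuous in $s$, and their relaxation is uniformly exponential. Hence $y(s)$ is continuous, with $y(0)=0$.

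Under Eq. (12), the quadratic inequality (A8) forbids a nonempty open interval of values inside $[0,1-\lambda)$. The lower end of that interval is $1-\lambda-\kappa$. By continuity $y(s)$ cannot cross it. At $s=1$ we conclude that $\kappa_y\ge\kappa$ and $a\le1/\kappa$.

**Step 5: the four statements.** For (a), let $Lf=-zf$ with $z\ne0$ and $0\le\mathrm{Re}\,z<\gamma_{\min}$. Then $Df\neq0$, and Eqs. (A4) and (A5) give

$$\|Df\|\le\frac{a\lambda\gamma_{\min}}{\gamma_{\min}-\mathrm{Re}\,z}\,\|Df\| .$$

Thus $\mathrm{Re}\,z\ge(1-a\lambda)\gamma_{\min}\ge\kappa\gamma_{\min}$.

For (b) and (c), solve $(z-L)\phi=f-\langle f\rangle$ with $\mathrm{Re}\,z\ge0$ and $\langle\phi\rangle=0$. By Eq. (A4),

$$(z+k_j-L_j)\,\partial_j\phi=\Phi_j,\qquad \Phi=\partial f+M^TD\phi .$$

Equation (A5) gives $(\mathrm{Re}\,z+\gamma_j)\|\partial_j\phi\|\le a\|\Phi_j\|$. Therefore $\|\Phi\|\le\|\partial f\|+a\lambda\|\Phi\|$, and

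$$\sum_j(\mathrm{Re}\,z+\gamma_j)^2\|\partial_j\phi\|^2\le\|\partial f\|^2/\kappa^2 . \tag{A9}$$

For $z=i\omega$, Eq. (A1) gives

$$S_f(\omega)=2\,\mathrm{Re}\langle f\phi\rangle=4\sum_j\langle c_j|\partial_j\phi|^2\rangle\le2\rho E(\phi).$$

With Eq. (A9) this proves the spectral bound in (b). The variance bound follows from Eqs. (A2) and (A7).

For real $z>0$, the conditional expectation of the time average in (c), given the history up to $t$, is a martingale with jumps $ze^{-zt}\nabla_j\phi$. Its mean total quadratic variation is

$$2z\sum_j\langle c_j(\partial_j\phi)^2\rangle\le z\rho E(\phi).$$

Equation (A9) and $4z\gamma_j\le(z+\gamma_j)^2$ prove (c).

For (d), multiply Eq. (A6) by $\sqrt{\gamma_j}$ and again take the $L^2$ norm in time. This time place the kernel in $L^2$ and $\|F_j\|$ in $L^1$. Minkowski's inequality and Eqs. (A2) and (A3) give

$$\sqrt{\mathrm{Var}f}\le a\sqrt\rho\left(\|\partial f\|+\lambda R\sqrt{\mathrm{Var}f}\right).$$

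Since $K>2$, the hypothesis of (d) implies $\lambda\le2.1x<0.075$ and $4x\sqrt{3\rho K\zeta}<0.35$. Thus Eq. (12) holds, with $\kappa>0.8$, $a<1.25$ and $R<1.1\sqrt{\rho K}$. It follows that $a\sqrt\rho\,\lambda R<0.15$, and so $\mathrm{Var}f\le3\rho\|\partial f\|^2$. This completes the proof.

### 2. Proof of Result 2

We realize Curie–Weiss dynamics, whose metastability is classical [13]. Fix $J>1$ and $0<\eta<0.1$. Put $n$ resistors $g_0(1+\eta\sigma_i)$ in parallel, and connect them in series with a fixed conductance $n\eta g_0$. With $m=n^{-1}\sum_i\sigma_i$, their common voltage is

$$v=\frac{v_*}{1+\eta(1+m)},\qquad v_*=\eta V .$$

Denote the inverse of this relation by $m(v)$, and choose

$$r^\pm(v)=\tfrac12\Gamma\,[1\pm\tanh Jm(v)] .$$

Then $\zeta\le1/n$ and $\epsilon=\eta/(1-\eta)$. For large $n$, Eq. (1) holds with $\gamma_i=\Gamma(1-J/n)$ and bounded $\rho$.

Put $b=(1+2\eta)^2/(\eta v_*)$. We have $|m'|\le b$, $|m''|\le2\eta b^2$ and $|\tanh''|<0.8$. Hence Eq. (2) holds with $1/v_0=Jb/(1-J/n)$, and

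$$x=\frac{J(1+2\eta)^2}{(1-\eta)(1-J/n)} .$$

This is below $x_0$ for $J$ close to 1, small $\eta$ and large $n$.

The variable $m$ is a reversible birth-and-death chain, symmetric under $m\to-m$. Multiplying the ratios of its successive rates gives the stationary distribution

$$\pi(m)\propto\binom{n}{n(1+m)/2}\,e^{nJm^2/2+O(1)} .$$

By Stirling's formula, $\pi$ concentrates with equal weights at $\pm m_*$, where $m_*=\tanh Jm_*>0$. Its weight near $m=0$ is exponentially small in $n$.

Equations (5) and (9) give

$$Q\propto n\,v^4\cosh^{-2}(Jm)\,[1+O(1/n)] ,$$

so $N$ is proportional to $n$. The two phases have different $v$ and the same $\cosh Jm$. Consequently $\mathrm{Int}(S_2)$ has a positive limit.

Now take $\varphi=\mathrm{sgn}\,m$. Its Dirichlet form $\langle\varphi(-L\varphi)\rangle$ is exponentially small, while $\mathrm{Var}\,\varphi\to1$. The slowest relaxation rate is therefore exponentially small. For a reversible chain, the Cauchy–Schwarz inequality also gives

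$$S_Q(0)\ge\frac{2\,\mathrm{Cov}(Q,\varphi)^2}{\langle\varphi(-L\varphi)\rangle} .$$

Since $\mathrm{Cov}(Q,\varphi)/\langle Q\rangle$ has a nonzero limit, $S_2(0)$ grows exponentially.

### 3. Proof of Result 3

Define

$$J_1=\max_i\sum_j|J_{ij}|,\qquad s=\frac1{10J_1},\qquad H=3g_0(1+sJ)^{-1}.$$

By the geometric series, each row of $H-3g_0\mathbb 1$ has absolute sum at most $g_0/3$. The equations

$$a_i+a_i'=H_{ii}-2g_0-\sum_{j\ne i}|H_{ij}|,\qquad a_i-a_i'=\frac1{10}\sum_jH_{ij}$$

therefore have positive solutions: the first right-hand side is at least $2g_0/3$, and the second is at most $g_0/3$ in magnitude.

Hold the electrodes at $\pm V/2$, and build the network as follows.

- For each spin, join two nodes $i$ and $\bar i$ by the resistor $g_0(1+\eta\sigma_i)$.
- Join $i$ to the positive and negative electrodes by conductances $a_i$ and $a_i'$, respectively. Join $\bar i$ in the same way with the electrodes interchanged.
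- For $i\neq j$, add two conductances $|H_{ij}|$. They join $i$ to $j$ and $\bar i$ to $\bar j$ if $H_{ij}<0$. They join $i$ to $\bar j$ and $\bar i$ to $j$ if $H_{ij}>0$.

By symmetry, nodes $i$ and $\bar i$ have opposite potentials. With $u=V/10$, Kirchhoff's equations become

$$\sum_jH_{ij}v_j+2\eta g_0\sigma_iv_i=u\sum_jH_{ij} .$$

Their solution is

$$v_i=u-\tfrac23\eta u\Big(\sigma_i+s\sum_jJ_{ij}\sigma_j\Big)+O(\eta^2).$$

Choose activated rates, with a level splitting linear in the local voltage:

$$r_i^\pm(v)=\nu_i\exp\left[\frac1s\mp\frac{v-u}{v_1}\right],\qquad v_1=\tfrac23\eta su .$$

Substitution gives

$$c_i=\nu_i\exp\Big[-\sigma_i\sum_jJ_{ij}\sigma_j+O(\eta)\Big].$$

Equation (9) gives

$$G=G_0+\frac{\eta g_0}{100}\sum_i\sigma_i+O(\eta^2).$$

As $\eta\to0$, the generator converges to that of the prescribed finite irreducible chain. Its stationary state and all its correlation functions therefore converge as well, which proves the result.

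The coupling required is $\eta u/v_1=15J_1$. For a short-range spin glass with bounded couplings, it is independent of the number of spins.
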